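\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\two}{\mathbf{2}}

\begin{document}

\begin{frontmatter}

\title{A direct proof of a theorem of Gabriyelyan and Reznichenko on $C_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabriyelyan and Reznichenko showed that if $X$ has exactly one non-isolated
point, then $C_p(X)$ is a $k_\IR$-space, and that it is an $s_\IR$-space when the
cardinal $|X|$ is not sequential. We derive both assertions from the definitions
by one short induction. The same induction determines exactly when such a
$C_p(X)$ is an $s_\IR$-space. We also give an elementary proof of their result
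that the continuum hypothesis yields a set of reals $X$ for which $C_p(X)$ is
Ascoli without being a $k_\IR$-space.
\end{abstract}

\begin{keyword}
$k_\IR$-space \sep $s_\IR$-space \sep Ascoli space \sep sequential cardinal
\MSC[2010] 54C35 \sep 54D50
\end{keyword}

\end{frontmatter}


\section{Introduction}

By a space we mean a Tychonoff space. The set $C(X)$ of continuous real functions
on $X$ is written $C_p(X)$ when it carries the topology of pointwise convergence,
and $C_k(X)$ when it carries the compact-open topology. A real function on a
space $Z$ is {\em $k$-continuous} if it is continuous on each compact subspace,
and {\em $s$-continuous} if it preserves limits of sequences. One calls $Z$ a
{\em $k_\IR$-space} (an {\em $s_\IR$-space}) if all $k$-continuous
($s$-continuous) real functions on $Z$ are continuous. A cardinal $\tau$ is
{\em sequential} if the Cantor cube $\two^\tau$ fails to be an $s_\IR$-space.

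For discrete $X$ we have $C_p(X)=\IR^X$. This case is covered by a theorem of
Noble, which continues the work of Mazur \cite{Mazur}.

\begin{theorem}[\cite{Nob}]\label{t:Noble}
Every product of first countable spaces is a $k_\IR$-space. It is an
$s_\IR$-space if the number of factors is not sequential.
\end{theorem}

Gabriyelyan and Reznichenko \cite[Theorem 11.6]{GR} obtained the corresponding
conclusions for $C_p(X)$ when $X$ has one non-isolated point. They compare $X$
with the one-point compactification $Y$ of its set of isolated points, and use
the Fr\'echet--Urysohn property of $C_p(Y)$ for scattered compact $Y$
\cite[III.1.2]{Arh}. They then pass from $C_p(Y)$ to $C_p(X)$ by two theorems on
dense subspaces of homogeneous spaces \cite[Theorems 6.4 and 7.4]{GR}, which rest
on their characterizations of $k_\IR$-spaces and $s_\IR$-spaces by covers. Their
$s_\IR$-case also needs Theorem \ref{t:Noble}.
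\smallskip

A space $Z$ is {\em Ascoli} \cite{BG} if all compact subsets of $C_k(Z)$ are
equicontinuous. Every $k_\IR$-space is Ascoli \cite{Noble}, and $C_p(\omega_1)$
shows that the converse fails \cite{GGKZ}. Under $(CH)$, a counterexample
$C_p(X)$ with $X$ separable and metrizable is given in
\cite[Proposition 11.19]{GR}. That proof uses a study of measures on $\beta X$
and the characterization of Ascoli spaces $C_p(X)$.
\smallskip

The note is organized as follows. Section \ref{sec:prelim} lists three immediate
consequences of the definitions. Section \ref{sec:main} contains our main
contribution, a direct proof of the Gabriyelyan--Reznichenko theorem
(Theorem \ref{t:main}). It handles the two cases together and uses none of the
results mentioned above. In Proposition \ref{p:exact} we replace the assumption
on $|X|$ by a necessary and sufficient one. In Section \ref{sec:Ascoli} we verify
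the $(CH)$ example directly (Theorem \ref{t:CH}).

The technique has a history. Approximating a point of a product by its finite
truncations, and then choosing a sequence with disjoint supports, goes back to
Mazur \cite{Mazur} and Noble \cite{Nob}; Mazur already considered subsets of
products that are closed under truncation. Gl\"ockner and Masbough \cite{GM} give
a streamlined version for products of locally compact spaces. The truncations
used below lie in the compact set constructed in \cite[Lemma 11.5]{GR}. Our point
is that the classical argument can be run inside $C_p(X)$, and that nothing else
is then needed.


\section{Preliminary results}\label{sec:prelim}

We write $\zero$ for the zero function. For a set $D$, the points of the compact
space $\two^D$ are regarded as subsets of $D$.

\begin{enumerate}
\item[(a)] A convergent sequence together with its limit is compact. Hence
$k$-continuous functions are $s$-continuous.

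\item[(b)] If $U\subseteq C_p(X)$ and $\zero\in\overline U$, then for each finite
$A\subseteq X$ and each $\delta>0$ some $g\in U$ satisfies $|g|<\delta$ on $A$.

\item[(c)] The sets $\{B: F\subseteq B\subseteq D\}$, with $F\subseteq D$ finite,
form a base at the point $D$ of $\two^D$. Hence, for each finite $A\subseteq D$,
every neighborhood of the point $D$ has a finite member $B\supseteq A$.
\end{enumerate}


\section{$C_p(X)$ for spaces $X$ with one non-isolated point}\label{sec:main}

\begin{theorem}[\cite{GR}]\label{t:main}
Suppose that $p$ is the only non-isolated point of a space $X$. Then:
\begin{enumerate}
\item[{\rm(i)}] $C_p(X)$ is a $k_\IR$-space;
\item[{\rm(ii)}] $C_p(X)$ is an $s_\IR$-space provided that $|X|$ is not sequential.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g\in C(X)$ and $B\subseteq X$, put
\[
g^B(x)=\begin{cases} g(x), & x\in B,\\ g(p), & x\notin B.\end{cases}
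\]
Since $|g^B(x)-g(p)|\le|g(x)-g(p)|$ for all $x$, the function $g^B$ is continuous
at $p$, and hence on $X$. The map $B\mapsto g^B$ from $\two^X$ to $C_p(X)$ is
continuous, because $g^B(x)$ depends only on whether $x\in B$.

Let $\Phi:C_p(X)\to\IR$ be $k$-continuous in case (i) and $s$-continuous in case
(ii). By (a), $\Phi$ is $s$-continuous in both cases. Moreover, for each
$g\in C(X)$,
\begin{equation}\label{e:cube}
\text{the function } B\mapsto\Phi(g^B) \text{ is continuous on } \two^X.
\end{equation}
In case (i) this holds because $\{g^B:B\subseteq X\}$ is compact. In case (ii) it
holds because the function is $s$-continuous and $|X|$ is not sequential.

After a translation, it suffices to prove that $\Phi$ is continuous at $\zero$,
and we may assume that $\Phi(\zero)=0$. If continuity fails, then for some $\e>0$
the point $\zero$ lies in the closure of
\[
U=\{g\in C_p(X): |\Phi(g)|>\e\}.
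\]
Put $A_0=\{p\}$. Given a finite set $A_{n-1}$, use (b) to choose $g_n\in U$ with
$|g_n|<1/n$ on $A_{n-1}$. As $g_n^X=g_n\in U$, it follows from \eqref{e:cube} and
(c) that there is a finite set $A_n\supseteq A_{n-1}$ with $h_n:=g_n^{A_n}\in U$.

The function $h_n$ equals $g_n$ on $A_{n-1}$ and equals $g_n(p)$ outside $A_n$.
Since $p\in A_{n-1}$, we get
\[
|h_n(x)|<1/n \quad\text{for all } x\notin A_n\setminus A_{n-1}.
\]
The sets $A_n\setminus A_{n-1}$ are pairwise disjoint, so $h_n\to\zero$
pointwise. Therefore $\Phi(h_n)\to0$, which is impossible because every $h_n$
lies in $U$.
\end{proof}

The induction above also gives the exact form of (ii). The necessity part relies
on the following fact, which is used nowhere else in this note: {\em if a product
of spaces, each having at least two points, is an $s_\IR$-space, then the number
of factors is not sequential} (\cite[Theorem 3.2]{Nob}, in the form stated in
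\cite[Proposition 4.3]{GR}).

\begin{proposition}\label{p:exact}
For $X$ and $p$ as in Theorem \ref{t:main}, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $C_p(X)$ is an $s_\IR$-space;
\item[{\rm(ii)}] no closed set $D\subseteq X$ with $p\notin D$ has sequential
cardinality.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) Such a set $D$ is clopen and discrete, and we may assume
that it is infinite. Then $C_p(X)=\IR^D\times C_p(X\setminus D)$ is a product
with $|D|$ factors, and the quoted fact applies.

(ii)$\Rightarrow$(i) Follow the proof of Theorem \ref{t:main} with an
$s$-continuous $\Phi$. There \eqref{e:cube} served only to find, for $g\in U$ and
a finite set $A\ni p$, a finite set $B\supseteq A$ with $g^B\in U$. To find $B$
in the present case, consider the closed sets
\[
D_m=(A\setminus\{p\})\cup\{x\in X:|g(x)-g(p)|\ge 1/m\},\qquad m\ge1,
\]
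none of which contains $p$. Since $g^{D_m}\to g$ and $\Phi$ is $s$-continuous, we
have $g^D\in U$ for some $D=D_m$. By (ii), the $s$-continuous function
$F\mapsto\Phi(g^F)$ on $\two^D$ is continuous. So (c) gives a finite set $F$ with
$A\setminus\{p\}\subseteq F\subseteq D$ and $g^F\in U$. The set $B=F\cup\{p\}$ is
as required, because $g^B=g^F$.
\end{proof}


\section{Ascoli spaces $C_p(X)$ which are not $k_\IR$-spaces}\label{sec:Ascoli}

As in \cite{GR}, the example is a Sierpi\'nski set, and the obstruction to the
$k_\IR$-property is a measure. One explicit function suffices to show this.

\begin{proposition}\label{p:measure}
If $X\subseteq\IR$ is not Lebesgue null, then $C_p(X)$ is not a $k_\IR$-space.
\end{proposition}

\begin{proof}
Let $m^*$ be Lebesgue outer measure, and choose a bounded interval $J$ with
$m^*(X\cap J)>0$. Borel subsets of $\IR$ satisfy Carath\'eodory's condition.
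Hence $\mu(B)=m^*(B\cap J)$ is a finite non-zero measure on the Borel subsets of
the space $X$, and it vanishes on finite sets. Put
\[
\Phi(f)=\int_X\min\{|f|,1\}\,d\mu \qquad (f\in C_p(X)).
\]
By dominated convergence, $\Phi$ is $s$-continuous. Restriction to a countable
dense set $Q\subseteq X$ is a continuous injection of $C_p(X)$ into $\IR^Q$, so
compact subsets of $C_p(X)$ are metrizable. Thus $\Phi$ is $k$-continuous.

If $A\subseteq X$ is finite and non-empty, the functions
$f_n(x)=n\operatorname{dist}(x,A)$ vanish on $A$, and
$\Phi(f_n)\to\mu(X\setminus A)=\mu(X)$. So each neighborhood of $\zero$ contains
a function $f$ with $\Phi(f)>\mu(X)/2$. As $\Phi(\zero)=0$, the function $\Phi$
is discontinuous.
\end{proof}

The next assertion is known: it follows from results of Sakai \cite{Sak} and
Gabriyelyan \cite[Theorem 2.5]{Gab}. We keep their route, which is to find a
sequence in an open set converging to a given point of its closure. In this
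special case an induction like that of Section \ref{sec:main} provides the
sequence.

\begin{proposition}\label{p:Ascoli}
If every countable subset of a space $X$ is a $G_\delta$-set, then $C_p(X)$ is
Ascoli.
\end{proposition}

\begin{proof}
Suppose that a compact set $\mathcal K\subseteq C_k(C_p(X))$ is not
equicontinuous at some point. After a translation, this point is $\zero$. Then,
for some $\e>0$, the point $\zero$ lies in the closure of the open set
\[
U=\{f\in C_p(X): |\Phi(f)-\Phi(\zero)|>\e \text{ for some } \Phi\in\mathcal K\}.
\]
Put $A_0=\emptyset$. Given a finite set $A_{n-1}$, choose $g_n\in U$ with
$|g_n|<1/n$ on $A_{n-1}$. Since $U$ is open, there is a finite set
$A_n\supseteq A_{n-1}$ such that $U$ contains every continuous function that
agrees with $g_n$ on $A_n$.

Write the countable set $A=\bigcup_nA_n$ as the intersection of a decreasing
sequence of open sets $V_n$. Take a continuous $u_n:X\to[0,1]$ equal to $1$ on
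$A_n$ and to $0$ outside $V_n$. Then $h_n:=u_ng_n\in U$. If $x\in A$, then
$|h_n(x)|<1/n$ for all large $n$; if $x\notin A$, then $h_n(x)=0$ for all large
$n$. So $h_n\to\zero$, and $S=\{\zero\}\cup\{h_n:n\ge1\}$ is compact.

By the compactness of $\mathcal K$, there are $\Phi_1,\dots,\Phi_r\in\mathcal K$
such that each $\Phi\in\mathcal K$ differs from some $\Phi_i$ by less than $\e/3$
on $S$. Choose $n$ with $|\Phi_i(h_n)-\Phi_i(\zero)|<\e/3$ for all $i\le r$. Then
$|\Phi(h_n)-\Phi(\zero)|<\e$ for all $\Phi\in\mathcal K$, contrary to $h_n\in U$.
\end{proof}

Recall that $X\subseteq\IR$ is a {\em Sierpi\'nski set} if it is uncountable but
has only countably many points in each Lebesgue null set.

\begin{theorem}[\cite{GR}]\label{t:CH}
For every Sierpi\'nski set $X$, the space $C_p(X)$ is Ascoli and is not a
$k_\IR$-space. In particular, $(CH)$ implies that some separable metrizable space
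$X$ has these two properties.
\end{theorem}

\begin{proof}
The set $X$ is not null, since otherwise it would be countable. So
Proposition \ref{p:measure} applies. A countable set $A\subseteq X$ lies in a
null $G_\delta$-set $N\subseteq\IR$. It is obtained from the countable set
$X\cap N$ by deleting countably many points, and therefore it is a $G_\delta$-set
in $X$. So Proposition \ref{p:Ascoli} applies as well.

Under $(CH)$, such a set is given by the construction of Sierpi\'nski
\cite{Sier}. List the null $G_\delta$-sets as $\{N_\alpha:\alpha<\omega_1\}$,
choose distinct reals $x_\alpha\notin\bigcup_{\beta\le\alpha}N_\beta$, and put
$X=\{x_\alpha:\alpha<\omega_1\}$.
\end{proof}

Our arguments do not settle the following question, which is related to
\cite[Problem 6.8]{BG} and to the problems at the end of \cite{GR}.

\begin{problem}
Can the assumption $(CH)$ be removed from the last assertion of
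Theorem \ref{t:CH}?
\end{problem}


\end{document}
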